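\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{algorithm,algpseudocode}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem,style=remark]{remark}

\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\unif}{\mathbf{u}}
\newcommand{\U}{\mathcal{C}_U}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{Generalized Uniformity Testing by Tossing a Coin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
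Batu and Canonne proved that $O(1/(\eps^6\norm{\p}_3))$ samples suffice, in expectation, to test whether a discrete distribution $\p$ is uniform on its \emph{unknown} support, and that $\Omega(1/\norm{\p}_3)$ are needed. Their tester, like the later optimal tester of Diakonikolas, Kane, and Stewart, relies on estimating norms of $\p$.

We give a short proof in which no norm is estimated. A stopping rule turns $O(1/\norm{\p}_3)$ expected samples into one toss of a coin, which is exactly fair if $\p$ is uniform on its support and has bias $\Omega(\eps^2)$ if $\p$ is $\eps$-far from every such distribution. The rule is analyzed with one identity and one union bound, and yields the theorem with $\eps^4$ in place of $\eps^6$. We also prove the lower bound by a direct coupling, without the Wishful Thinking Theorem. Both proofs are self-contained.
\end{abstract}

\section{Introduction}\label{sec:intro}

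A property tester~\cite{RS96,GGR98} inspects a small part of a large object, and decides whether the object has a given property or is far from having it. In \emph{distribution} testing, the object is a probability distribution, observed through independent samples (see~\cite{Can22} for a survey). The basic example is \emph{uniformity testing}, which goes back to Goldreich and Ron~\cite{GR00}: on a known domain of size $n$, telling the uniform distribution from those at total variation distance $\eps$ from it takes $\Theta(\sqrt n/\eps^2)$ samples~\cite{Pan08,VV17}.

Batu and Canonne~\cite{BC17} asked what happens when the domain is not known, and one must decide whether $\p$ is uniform on \emph{some} set. They gave an adaptive tester with expected sample complexity $O(1/(\eps^6\norm{\p}_3))$, and a lower bound of $\Omega(1/\norm{\p}_3)$. Thus, for constant $\eps$, not knowing the domain raises the cost from $n^{1/2}$ to $n^{2/3}$. Diakonikolas, Kane, and Stewart~\cite{DKS18} then found the tight bound, $\Theta\big(1/(\eps^{4/3}\norm{\p}_3)+1/(\eps^2\norm{\p}_2)\big)$.

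Both works start from the fact that $\norm{\p}_3^3\geq\norm{\p}_2^4$, with near-equality only for nearly uniform $\p$, and estimate the two sides by counting collisions. Much of the effort goes into these estimates. In~\cite{BC17}, it involves the variances of the numbers of $2$-way and $3$-way collisions, both tails of a stopping time, and a limit theorem of Camarri and Pitman~\cite{CP00} for its mean. The shortest argument we can extract from the literature combines Lemmas~2.2(i) and~2.4 of~\cite{DKS18}, and takes $O(1/(\eps^4\norm{\p}_3))$ samples. For each of the two norms, it needs a pilot stage to find the order of magnitude, and then an accurate estimate, analyzed with the Poissonized variance bounds of~\cite{AOST17}. (See~\cite{Sko26} for recent sharp concentration bounds for collision counts.)

The purpose of this note is to show that the estimation can be omitted altogether. Our proof has no pilot stage and no Poissonization, and computes the variance of no collision count.

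\subsection{Our Results}

Let $\U$ be the class of distributions $\unif_S$, uniform on a finite non-empty subset $S$ of the discrete domain~$\Omega$. Since $\eps\le1$, the following statement contains the upper bound of~\cite{BC17}.

\begin{theorem}\label{thm:ub}
There is an algorithm that takes $\eps\in(0,1]$ and samples from any distribution $\p$ on an unknown discrete domain, and with probability at least $2/3$
\begin{enumerate}[nosep]
  \item accepts, if $\p\in\U$;
  \item rejects, if $\dtv(\p,\U)\geq\eps$.
\end{enumerate}
For every $\p$, its expected number of samples is $O\big(\frac{1}{\eps^4\norm{\p}_3}\big)$. It performs amortized $O(1)$ dictionary and arithmetic operations per sample.
\end{theorem}

What is new here is the algorithm and its analysis. The sample complexity is not new, and its dependence on $\eps$ is weaker than the optimal one of~\cite{DKS18}. We also reprove the companion lower bound of~\cite{BC17}, in a form that applies to the expected number of samples.

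\begin{restatable}{theorem}{thmlb}\label{thm:lb}
Let $\q\notin\U$ be a distribution on $\Omega$. Suppose that an algorithm accepts each member of $\U$, and rejects each relabeling of $\q$, with probability at least $2/3$. Then, on some relabeling of $\q$, it takes at least $\frac{1}{24\norm{\q}_3}$ samples in expectation. This applies in particular to every tester for $\U$ with proximity parameter at most $\dtv(\q,\U)$.
\end{restatable}

\subsection{Overview and Techniques}

Fix two distinct elements $x,y$ of the support, and look at two samples that land in $\{x,y\}$. They agree with probability proportional to $\p(x)^2+\p(y)^2$, and disagree with probability proportional to $2\p(x)\p(y)$. The difference is $(\p(x)-\p(y))^2$. So ``agree or disagree'' is a fair coin when $\p(x)=\p(y)$, and otherwise it always leans the same way.

Waiting for a fixed pair to be hit twice would take too long. We therefore keep drawing new pairs from $\p$ while we wait, and use the first pair that is hit twice. This happens after about $1/\norm{\p}_3$ rounds, a number the algorithm never needs to know. Because every pair contributes a square to the bias, we may discard contributions at will, and keep only those from early rounds, where a union bound shows that the other samples do not interfere.

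Several ingredients have precedents. Obtaining an exactly fair coin from a symmetry goes back to von Neumann~\cite{vN51}. Canonne, Ron, and Servedio~\cite{CRS15} test uniformity by comparing the two elements of a pair, using an oracle for conditional samples that we do not have. The average of our squares, $\sum_{x,y}\p(x)\p(y)(\p(x)-\p(y))^2$, is twice the gap $\norm{\p}_3^3-\norm{\p}_2^4$ identified in~\cite{BC17}, and we bound it from below with the rounding argument of~\cite[Claim~2.3 and Lemma~2.4]{DKS18}.

For the lower bound, we follow~\cite{BC17} in comparing $\q$ with a uniform distribution on about $1/\norm{\q}_2^2$ elements. Their proof then invokes Valiant's Wishful Thinking Theorem~\cite{Val11}. We use only the standard observation that, after a random relabeling, a sample reveals nothing but its multiplicities (see, e.g.,~\cite{RRSS09,Val11}). Until some element appears three times, these are determined by the number of distinct elements seen, and we couple that number step by step.

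\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and proves the one structural lemma we need. Theorem~\ref{thm:ub} is proved in Section~\ref{sec:ub}, and Theorem~\ref{thm:lb}, independently, in Section~\ref{sec:lb}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notation}

The domain $\Omega$ is finite or countable, and $[t]=\{1,\dots,t\}$. We write $\norm{\p}_r=(\sum_x\p(x)^r)^{1/r}$, so that $\p(x)\le\norm{\p}_3\le1$ for all $x$. The total variation distance is
\[
\dtv(\p,\q)=\tfrac12\norm{\p-\q}_1=1-\sum_x\min(\p(x),\q(x)),
\]
and $\dtv(\p,\U)=\inf_S\dtv(\p,\unif_S)$. A \emph{relabeling} of $\q$ is its image under a permutation of $\Omega$. A \emph{tester} for $\U$ with proximity parameter $\eps$ is an algorithm satisfying items~1 and~2 of Theorem~\ref{thm:ub}; it may decide adaptively when to stop sampling. We make no attempt to optimize constants.

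\subsection{A structural result}

If $\p$ is far from $\U$, then its probabilities cannot cluster around any one value. The following is a variant of~\cite[Claim~2.3 and Lemma~2.4]{DKS18}.

\begin{lemma}\label{lem:round}
If $\dtv(\p,\U)\geq\eps$, then every $x$ in the support of $\p$ satisfies
\[
\sum_y\p(y)\,(\p(x)-\p(y))^2\;\geq\;\frac{\eps^2}{4}\,\p(x)^2 .
\]
\end{lemma}
\begin{proof}
Let $\alpha=\p(x)$, and round each $\p(y)$ to the nearer of $0$ and $\alpha$. The result is the vector $v=\alpha\mathbf 1_S$, where $S=\{y:\p(y)\geq\alpha/2\}$ is finite and contains $x$. Since $\norm{v-\unif_S}_1=\big|\norm{v}_1-1\big|\le\norm{\p-v}_1$, the triangle inequality gives $\eps\le\frac12\norm{\p-\unif_S}_1\le\norm{\p-v}_1$. Of the two numbers $\p(y)$ and $\abs{\alpha-\p(y)}$, the smaller is $\abs{\p(y)-v(y)}$ and the larger is at least $\alpha/2$. Hence, using Cauchy--Schwarz in the last step,
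\[
\frac{\alpha\eps}{2}\le\frac\alpha2\norm{\p-v}_1\le\sum_y\p(y)\,\abs{\alpha-\p(y)}\le\Big(\sum_y\p(y)\,(\alpha-\p(y))^2\Big)^{1/2}.\qedhere
\]
\end{proof}

\section{The Upper Bound}\label{sec:ub}

We first construct the coin. The tester will toss it repeatedly and average the outcomes.

\subsection{Turning samples into a coin}

In round $t=1,2,\dots$ we draw four independent samples $a_t,b_t,c_t,d_t$ from $\p$. A triple $\tau=(i,j,k)$ of indices, not necessarily distinct, is a \emph{match} if $c_j$ and $d_k$ both lie in $\{a_i,b_i\}$. The \emph{sign} of any triple $\tau$ is
\[
\sigma_\tau=\big(\ind{c_j=a_i}-\ind{c_j=b_i}\big)\big(\ind{d_k=a_i}-\ind{d_k=b_i}\big).
\]
For a match with $a_i\neq b_i$, the sign is $+1$ if $c_j=d_k$ and $-1$ otherwise. In all other cases it is $0$.

\begin{algorithm}[H]
\caption{One toss of the coin}\label{alg:toss}
\begin{algorithmic}[1]
\Procedure{Toss}{$\p$}
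\State Draw rounds of samples until the first round $T$ for which $[T]^3$ contains a match.
\If{there is just one match $\tau=(i,j,k)$, and just four of the $4T$ samples lie in $\{a_i,b_i\}$}
  \State \Return $\sigma_\tau$ \Comment{we say that $\tau$ is \emph{selected}}
\EndIf
\State \Return $0$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:coin}
Let $\gamma=1/16000$. The number of rounds $T$ and the output $Z\in\{-1,0,1\}$ of \textsc{Toss}$(\p)$ satisfy:
\begin{enumerate}[(i),nosep]
\item $\Ex[T]\le 2/(\gamma\norm{\p}_3)$ for every $\p$;
\item $\Ex[Z]=0$ if $\p\in\U$;
\item $\Ex[Z]\geq\gamma\eps^2/4$ if $\dtv(\p,\U)\geq\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
Think of the samples of all rounds as drawn in advance. Fix $\tau=(i,j,k)$ and let $t=\max(i,j,k)$. Call the $4(t-1)$ samples of the first $t$ rounds other than $a_i,b_i,c_j,d_k$ the \emph{bystanders}. Let $Q_\tau$ be the event that no bystander lies in $\{a_i,b_i\}$ and no match consists of bystanders only, and put
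\[
h_\tau(x,y)=\Pr[\,Q_\tau\mid a_i=x,\ b_i=y\,]
\]
for $x,y$ in the support of $\p$. Note that $Q_\tau$ does not involve $c_j$ or $d_k$.

The triple $\tau$ is selected if and only if it is a match and $Q_\tau$ holds. Indeed, if $\tau$ is selected then $T=t$, and the test in the algorithm implies $Q_\tau$. Conversely, suppose that $\tau$ is a match and $Q_\tau$ holds. Another match in $[t]^3$ would either consist of bystanders only, or share a sample with $\tau$ and so put a bystander in $\{a_i,b_i\}$. Both are excluded, so $T=t$ and $\tau$ is selected.

\medskip\noindent\emph{The identity.}
It follows that $Z=\sum_\tau\sigma_\tau\ind{Q_\tau}$, with at most one non-zero term. Given $a_i=x$ and $b_i=y$, the event $Q_\tau$ and the two factors of $\sigma_\tau$ are independent, and each factor has mean $\p(x)-\p(y)$. Therefore
\begin{equation}\label{eq:identity}
\Ex[Z]=\sum_\tau\sum_{x,y}\p(x)\p(y)\,(\p(x)-\p(y))^2\,h_\tau(x,y).
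\end{equation}
If $\p\in\U$ then every term vanishes, which proves (ii).

\medskip\noindent\emph{The union bound.}
Let $m=\lceil 1/(20\norm{\p}_3)\rceil$, so that $(m-1)\norm{\p}_3\le\frac1{20}$ and $\frac12m^3\norm{\p}_3^3\geq\gamma$. A sample lies in $\{x,y\}$ with probability at most $2\norm{\p}_3$. A triple is a match with probability at most $\Ex[(\p(a_1)+\p(b_1))^2]\le4\,\Ex[\p(a_1)^2]=4\norm{\p}_3^3$. For $\tau\in[m]^3$ there are at most $4(m-1)$ bystanders, and at most $(m-1)^3$ triples use bystanders only. Thus, for all $x,y$,
\begin{equation}\label{eq:union}
h_\tau(x,y)\;\geq\;1-8(m-1)\norm{\p}_3-4(m-1)^3\norm{\p}_3^3\;\geq\;1-\frac{8}{20}-\frac{4}{20^3}\;\geq\;\frac12 .
\end{equation}

For (iii), all terms of~\eqref{eq:identity} are non-negative, so we may keep only those with $\tau\in[m]^3$. By~\eqref{eq:union} and Lemma~\ref{lem:round},
\[
\Ex[Z]\;\geq\;\frac{m^3}{2}\sum_x\p(x)\cdot\frac{\eps^2}{4}\p(x)^2\;=\;\frac{m^3\norm{\p}_3^3}{2}\cdot\frac{\eps^2}{4}\;\geq\;\frac{\gamma\eps^2}{4}.
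\]

For (i), a triple $\tau\in[m]^3$ is selected whenever $a_i=c_j=d_k$ and $Q_\tau$ holds, which by~\eqref{eq:union} has probability at least $\frac12\norm{\p}_3^3$. At most one triple is selected, so the first $m$ rounds contain a match with probability at least $\frac12m^3\norm{\p}_3^3\geq\gamma$. The same holds, independently, for each later block of $m$ rounds. Hence $\Ex[T]\le m/\gamma\le2/(\gamma\norm{\p}_3)$; in particular, the procedure halts almost surely.
\end{proof}

\subsection{Testing Uniformity}

It remains to tell a fair coin from a biased one.

\begin{algorithm}[H]
\caption{The tester}\label{alg:test}
\begin{algorithmic}[1]
\Procedure{Test}{$\p,\eps$}
\State $\theta\gets\gamma\eps^2/8$, \quad $N\gets\lceil3/\theta^2\rceil$
\State Let $\bar Z$ be the average of $N$ independent runs of \textsc{Toss}$(\p)$.
\State \Return \textsf{accept} if $\bar Z<\theta$, and \textsf{reject} otherwise.
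\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
By Lemma~\ref{lem:coin}, $\Ex[\bar Z]=0$ if $\p\in\U$, and $\Ex[\bar Z]\geq2\theta$ if $\dtv(\p,\U)\geq\eps$. In either case, an error requires $\abs{\bar Z-\Ex[\bar Z]}\geq\theta$. Each toss lies in $[-1,1]$, so by Chebyshev's inequality this has probability at most $1/(N\theta^2)\le1/3$. For every $\p$, the expected number of samples is $4N\,\Ex[T]=O(1/(\eps^4\norm{\p}_3))$.

To implement \textsc{Toss}, store for each value seen whether it has occurred as a $c$, whether it has occurred as a $d$, and the list of pairs $(a_i,b_i)$ containing it. Each pair carries two flags, ``hit by a $c$'' and ``hit by a $d$,'' initialized from the records of its two values. When a value first occurs as a $c$, or first occurs as a $d$, go through its list and set the corresponding flags. A match exists exactly when some pair has both flags. Each list entry is visited at most twice, and the final test is a scan of the pairs and samples, so a toss takes $O(T)$ operations.
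\end{proof}

\section{The Lower Bound}\label{sec:lb}

We now turn to the second theorem, whose statement we recall.
\thmlb*

\begin{proof}
Write $F_r=\norm{\q}_r^r$, and set $n=\lceil1/F_2\rceil$ and $k=\lfloor1/(4\norm{\q}_3)\rfloor$, so that $k^3F_3\le\frac1{64}$. By Cauchy--Schwarz, $F_2^2\le F_3$ and the support of $\q$ has at least $n$ elements. Let $\unif$ be uniform on $n$ of them. Since $n-1\le1/F_2\le n$,
\begin{equation}\label{eq:n}
0\le F_2-1/n\le F_2/n\le F_2^2\le F_3 .
\end{equation}

\noindent\emph{Coupling the numbers of distinct elements.}
We generate $X\sim\q^{\otimes k}$ and $Y\sim\unif^{\otimes k}$ together, one coordinate at a time. Let $A_t=\{X_1,\dots,X_t\}$ and $B_t=\{Y_1,\dots,Y_t\}$. Given the first $t$ steps, the events $X_{t+1}\in A_t$ and $Y_{t+1}\in B_t$ must have probabilities $\q(A_t)$ and $\abs{B_t}/n$. We decide both by comparing these probabilities with one uniform number in $[0,1]$, and then draw $X_{t+1}$ and $Y_{t+1}$ from the corresponding conditional distributions. If $\abs{A_t}=\abs{B_t}$, the two sizes separate at the next step with probability $\big|\q(A_t)-\abs{A_t}/n\big|$. With $f(x)=\q(x)-1/n$, this equals
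\[
\Big|\sum_{x\in A_t}f(x)\Big|\;\le\;\Big|\sum_{s\le t}f(X_s)\Big|+\sum_{r<s\le t}\ind{X_r=X_s}\,\abs{f(X_s)} .
\]
The $f(X_s)$ are independent, with variance at most $F_3$ and, by~\eqref{eq:n}, mean in $[0,F_3]$. So the first term on the right has expectation at most $\sqrt{tF_3}+tF_3$. Each of the $\binom t2$ other terms has expectation at most $F_3+F_2/n\le2F_3$. Summing over the step at which the sizes first separate,
\[
\Pr\big[\abs{A_k}\neq\abs{B_k}\big]\le\sum_{t<k}\big(\sqrt{tF_3}+t^2F_3\big)\le\sqrt{k^3F_3}+k^3F_3\le\frac18+\frac1{64}.
\]

The probability that some value appears three times in $X$, or three times in $Y$, is at most $\binom k3(F_3+1/n^2)\le k^3F_3/3\le\frac1{192}$. Choose a finite set $W\subseteq\Omega$ that contains the support of $\unif$ and has $k\,\q(\Omega\setminus W)\le\frac1{48}$. Let $R_d$ be the set of sequences in $W^k$ with exactly $d$ distinct values, none appearing more than twice. As $\frac18+\frac1{64}+\frac1{192}+\frac1{48}=\frac16$, we have shown that
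\begin{equation}\label{eq:same}
\sum_d\Pr[X\in R_d\text{ and }Y\in R_d]\geq\frac56 .
\end{equation}

\noindent\emph{Relabeling.}
Let $\pi$ be an independent uniformly random permutation of $W$, extended to $\Omega$ by the identity. The laws of $\pi(X)$ and $\pi(Y)$ are invariant under permuting coordinates and under permuting $W$. These operations act transitively on $R_d$, since each of its members has $k-d$ values appearing twice and $2d-k$ appearing once. So both laws are constant on $R_d$, to which they give mass $\Pr[X\in R_d]$ and $\Pr[Y\in R_d]$ respectively. By~\eqref{eq:same},
\[
\dtv(\pi(X),\pi(Y))\le1-\sum_d\min\big(\Pr[X\in R_d],\Pr[Y\in R_d]\big)\le\frac16 .
\]

On input $\pi(\unif)\in\U$, the algorithm rejects within $k$ samples with probability at most $\frac13$. On input $\pi(\q)$, averaging over $\pi$, it therefore does so with probability at most $\frac13+\frac16=\frac12$. But it rejects $\pi(\q)$ with probability at least $\frac23$, so it takes more than $k$ samples with probability at least $\frac16$. For some $\pi$, its expected number of samples is thus at least $(k+1)/6\geq1/(24\norm{\q}_3)$. The last assertion of the theorem holds because relabeling preserves the distance to $\U$.
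\end{proof}

\begin{remark}
For constant $\eps$, the two theorems match. The factor $\eps^{-4}$ in Theorem~\ref{thm:ub} is the cost of detecting a bias of order $\eps^2$ when all samples are discarded after each toss. We have not determined whether reusing them, so as to obtain many matches from one run, gives a comparably short proof of the optimal bound of~\cite{DKS18}.
\end{remark}

\end{document}
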